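# Near-Optimal Local Bases for the Density-Matrix Renormalization Group in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit local basis for matrix product state calculations on continuous Bose gases and prove that its error falls faster than any power of its size. For $N$ bosons with contact repulsion in a piecewise analytic potential, a nearest-neighbor chain of $O(N)$ sites reproduces every low-lying energy to within $\varepsilon$ with local dimension $\exp[O(\sqrt\lambda\ln\lambda)]$, where $\lambda=\ln(N/\varepsilon)$. Neither a spectral gap nor integrability is assumed. We show that one-body bases and the polynomial bases of continuous DMRG are limited to power laws, the latter by a three-body singularity that appears in a trap. We also prove that no local basis can represent these states with a better worst-case scaling, apart from powers of $\ln\lambda$ in the exponent.

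---

The Density-Matrix Renormalization Group (DMRG) solves one-dimensional lattice models to very high precision by optimizing a Matrix Product State (MPS) [1]. A continuous gas must first be given finite local Hilbert spaces, and this causes an error that no increase of the bond dimension can remove. How many local states does a given accuracy require? Here we answer this question for repulsive bosons, nearly sharply, and exhibit a basis that attains the answer.

Several strategies are in use. Grids converge quadratically in the spacing and call for multigrid optimization [2]. Continuous MPS avoid a grid but are difficult to optimize in inhomogeneous systems [3]. Dutta, Buyskikh, Daley, and Mueller introduced continuous DMRG (cDMRG), which uses many-body polynomials of degree $d_{\max}$ on $M$ segments [4]. In a uniform box they found an energy error $\varepsilon\sim M^{-2d_{\max}}$, and a run time $\sim\varepsilon^{-0.2}$ for cubic polynomials. Recent finite-element [5] and wavelet [6] MPS are strictly variational but are built from one-body orbitals, and the wavelet error is linear in the resolution length. Yang and Corboz [7], following Li and Waintal [8], expand in the gaps between particles. Their numerical results for infinite uniform gases are very accurate, but come without an error bound. Rigorous truncation bounds exist for lattice bosons [9], where a site carries only an occupation number.

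In this work we keep the partitioned Hamiltonian of Ref. [4] and replace its basis. We combine gap coordinates [7,8] with the geometrically graded meshes of $hp$ finite elements [10]. The error then decays faster than every power of the local dimension, uniformly in the system size, and the segments never need refining. To our knowledge this is the first such guarantee for an interacting continuum gas.

Specifically, we study $N$ bosons with contact repulsion $g>0$ [11] between hard walls,

$$
\hat H=\int_0^M\! dx\,\Big[\tfrac12\,\partial_x\hat\psi^\dagger\partial_x\hat\psi+\tfrac g2\,\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi+V(x)\,\hat\psi^\dagger\hat\psi\Big]. \tag{1}
$$

We set $\hbar=m=1$ and take the segment width as the unit of length, so segment $j$ is $(j-1,j)$. We assume $N\le\rho M$, $V\ge0$, and

$$
|V^{(k)}(x)|\le v^{k+1}k!\qquad(k=0,1,\dots) \tag{2}
$$

inside each segment. This covers optical lattices, and it allows jumps at the segment boundaries. Let $E_0\le E_1\le\dots$ be the exact levels, and let $\mathcal W$ be the span of the eigenstates with $E_k\le E_0+\Delta$. The positive constants $C$ and $c$ depend only on $g,\rho,v,\Delta$ and may change from line to line.

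The partitioned Hamiltonian is [4]

$$
\hat H_\Lambda=\sum_{j=1}^M\hat H_j+\Lambda\sum_{j=0}^M\big[\hat\psi(j^+)-\hat\psi(j^-)\big]^\dagger\big[\hat\psi(j^+)-\hat\psi(j^-)\big], \tag{3}
$$

where $\hat H_j$ is the integral (1) over segment $j$ and $\hat\psi(0^-)=\hat\psi(M^+)=0$. Taking matrix elements in a $q$-dimensional space on each segment gives a number-conserving nearest-neighbor chain. We call its $N$-particle levels $\tilde E_0\le\tilde E_1\le\dots$.

Our local space $\mathcal V_\nu$ depends on one integer $\nu$. Put $p=4\nu^2$. Let $\mathcal S$ be the space of continuous functions on $[0,1]$ that are polynomials of degree at most $p$ between the knots

$$
0\quad\text{and}\quad(1+1/p)^{-i},\qquad i=0,1,\dots,p^2 .
$$

A group of $n$ particles cuts a segment into gaps $t_0,\dots,t_n$, listed from left to right and including the two at the edges. We define $\mathcal V_\nu$ as the span of the wave functions

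$$
f_0(t_0)f_1(t_1)\cdots f_n(t_n),\qquad f_i\in\mathcal S,\quad n\le\min(\nu,N). \tag{4}
$$

Since $\dim\mathcal S=p^3+p+1$, its dimension obeys

$$
q\le(2p^3)^{\min(\nu,N)+1}. \tag{5}
$$

The space is independent of $g$ and $V$, and it contains the polynomials of Ref. [4] with $n\le\nu$ and $d_{\max}\le p$. Overlaps and the kinetic, contact, and boundary matrix elements are convolutions of piecewise polynomials, so they can be evaluated exactly. The potential needs only one-dimensional integrals. Orthonormalization removes the linear dependencies among the products (4).

Our main result consists of two bounds, proved in the Supplement. *Let $\hat\Pi_j$ project segment $j$ onto $\mathcal V_\nu$. For every system size, every $j$, and every normalized $\Psi\in\mathcal W$,*

$$
\|(1-\hat\Pi_j)\Psi\|\le Ce^{-c\nu^2}. \tag{6}
$$

*If $\nu^2\ge C\ln(2M)$ and $\Lambda\ge1$, every level with $E_k\le E_0+\Delta$ satisfies*

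$$
-CM^4\Lambda^{-1/4}\le\tilde E_k-E_k\le CM^4\Lambda\,e^{-c\nu^2}. \tag{7}
$$

To obtain all these total energies within $\varepsilon<0.1$, take $\Lambda=(CM^4/\varepsilon)^4$ and $\nu=\lceil C\sqrt{\ln(M/\varepsilon)}\,\rceil$. No extrapolation in $\Lambda$ is needed, and

$$
q\le\exp\!\Big[C\sqrt{\ln(M/\varepsilon)}\,\ln\ln(M/\varepsilon)\Big]=(M/\varepsilon)^{o(1)}. \tag{8}
$$

A sweep at bond dimension $D$ costs $M\,\mathrm{poly}(q,D)$ operations, so the continuum adds only a subpolynomial factor to it. For a fixed system, Eq. (5) shows that the entire Hilbert space of the chain has dimension polynomial in $\ln(1/\varepsilon)$.

Two physical facts lie behind these bounds. First, the probability of finding $n$ particles in a segment is at most $Ce^{-cn^2}$, however large $N$ is. Second, changing one gap at the expense of another rigidly translates the particles between them, which leaves the contact interaction unchanged. The wave function is therefore analytic in each gap on the scale of that gap, and the graded knots resolve exactly this behavior.

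Next, we show that the bases of Refs. [4–6] cannot converge in this way. For two bosons in a uniform box, any state built from $K$ orbitals has energy at least $E_0+c/K$, whatever the orbitals are. The cause is the two-body cusp, whose effect is familiar for particular bases [12].

The polynomials of Ref. [4] capture that cusp but meet a three-body obstruction. Consider three bosons in a fixed box with a harmonic potential of frequency $\omega$. Let $(r,\theta)$ be polar coordinates for their relative motion. The Taylor expansion of the ground state about $r=0$ becomes inconsistent at sixth order. Formally, it must be repaired by the term

$$
-\frac{\sqrt3\,g^2\omega^2}{320\pi}\,\Psi|_{r=0}\;r^6\big(\ln r\,\cos6\theta-\theta\sin6\theta\big), \tag{9}
$$

which resembles the Fock logarithms of Coulomb systems [13]. From the inconsistency alone, we prove that every state $\Phi$ made of polynomials of degree $d_{\max}$ on $M$ equal segments obeys

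$$
\|\Phi-\Psi\|\ge c\,(Md_{\max})^{-C}, \tag{10}
$$

with constants independent of $M$ and $d_{\max}$. Hence the law $M^{-2d_{\max}}$ cannot persist to all degrees in a trap. The obstruction vanishes for $\omega=0$, so benchmarks against the Bethe Ansatz do not reveal it.

Finally, our basis is nearly optimal. By Eqs. (5) and (6), a budget of $q$ local states gives an error of at most $C\exp[-c(\ln q/\ln\ln q)^2]$. Conversely, for $q\ge3$, let $\Psi$ be the ground state with $V=0$ and $N=M=2\lceil\log_2q\rceil+2$. Any $\Phi$ that uses only $q$ states in the first segment satisfies

$$
\|\Phi-\Psi\|\ge\exp\!\big[-C(\ln q)^2\ln\ln q\big]. \tag{11}
$$

The best truncation error attainable uniformly in the system size is therefore $\exp[-(\ln q)^{2+o(1)}]$.

In summary, a change of local basis lifts cDMRG from power-law convergence to a proven and nearly optimal superalgebraic rate. The result is asymptotic. We have not optimized the constants, the spanning set (4) is very large even for small $\nu$, and we report no numerical comparison. Nor do we bound the number of sweeps, or the bond dimension at large $N$. In practice one would compress the basis using the reduced density matrix of a segment [14], and Eq. (6) also bounds the weight discarded by that optimal choice.

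---

# Supplemental Material

## SI. A local energy bound

For a wave function $u$ that may jump at segment boundaries, the expectation of Eq. (3) is $Q[u]+\Lambda J[u]$, where

$$
Q[u]=\tfrac12\|\nabla u\|^2+\int W|u|^2+g\sum_{i<l}\int_{x_i=x_l}|u|^2,\qquad W=\sum_iV(x_i).
$$

The gradient is taken within segments, and $J[u]$ sums the squared $L^2$ norms of the jumps across the planes $x_i=j$. On the Sobolev space $H_0^1$, $J$ vanishes and $Q$ is the quadratic form of $\hat H$. We write $\nabla_j$ for the gradient with respect to the particles lying in segment $j$, so $\|\nabla u\|^2=\sum_j\|\nabla_ju\|^2$.

Let $e(n)$ be the ground-state energy of $n$ particles. By positivity of the ground state, it is also the minimum over functions of arbitrary symmetry. Adding a distinguishable particle in the orbital $\sqrt{2/M}\sin(\pi x/M)$ therefore gives

$$
e(n)-e(n-1)\le\mu:=\pi^2/2+v+2g\rho\qquad(n\le N).
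$$

In particular, $E_0+\Delta\le CM$.

Fix a segment $j$ with midpoint $\bar x$. For $R\ge1$, define $w(x)=\frac12e^{-|x-\bar x|/R}$, $w_i=w(x_i)$, and $F=\sum_iw_i$. Note that $w>1/4$ on the segment. We claim that for $u\in H_0^1$,

$$
Q[u]-E_0\|u\|^2\ge\tfrac1{32}\|\nabla_ju\|^2+\langle u,(F-CR)u\rangle. \tag{S1}
$$

We use geometric localization [15]. For each set $S$ of particle labels, let

$$
u_S=u\prod_{i\in S}\sqrt{w_i}\,\prod_{i\notin S}\sqrt{1-w_i}.
$$

The energy of the particles outside $S$ in this function is at least $(E_0-\mu|S|)\|u_S\|^2$. Summing over $S$ gives

$$
\sum_i\Big[\tfrac12\big\|\partial_i(\sqrt{1-w_i}\,u)\big\|^2+\int(1-w_i)V(x_i)|u|^2\Big]+g\sum_{i<l}\int_{x_i=x_l}\!(1-w_i)^2|u|^2\ge\langle u,(E_0-\mu F)u\rangle .
$$

Since $|w'|\le w\le\frac12$, we have $|\partial_i(\sqrt{1-w_i}\,u)|^2\le(1-w_i/2)|\partial_iu|^2+w_i|u|^2$. Hence

$$
Q[u]-E_0\|u\|^2\ge\tfrac14\sum_i\int w_i|\partial_iu|^2+g\sum_{i<l}\int_{x_i=x_l}\!w_i|u|^2-(\mu+\tfrac12)\langle u,Fu\rangle. \tag{S2}
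$$

Half of the gradient term supplies the first term on the right of Eq. (S1).

For the remainder, divide the box into cells of width $\ell=1/\text{integer}$. A function of two particles in one cell satisfies $\|f\|^2\le2\ell\int|f(x,x)|^2dx+2\ell^2\|\partial_2f\|^2$. Therefore

$$
\tfrac18\|\nabla f\|^2+g\int|f(x,x)|^2dx\ge e_\ell\|f\|^2,\qquad e_\ell=\min\Big(\frac g{2\ell},\frac1{16\ell^2}\Big).
$$

For each assignment of particles to cells, a cell with $n$ particles holds at least $(n-1)/2$ disjoint pairs. The minimum of $w$ on a cell exceeds a third of its maximum, and these minima sum to at most $R/\ell$. The other half of the gradient term and the contact term thus contribute at least $\frac12e_\ell\langle u,(F/3-R/\ell)u\rangle$. Fixing $\ell$ with $e_\ell\ge6\mu+9$ proves Eq. (S1).

We will combine this bound with the standard localization identity for a real Lipschitz function $\chi$,

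$$
Q[\chi u]-E_0\|\chi u\|^2=\mathrm{Re}\,\langle\chi^2u,(\hat H-E_0)u\rangle+\tfrac12\|u\nabla\chi\|^2. \tag{S3}
$$

## SII. Particle number in a segment

Following Agmon's method [16], take $\chi=e^{RF}$. Then $|\nabla\chi|^2=\chi^2\sum_iw_i^2\le\chi^2F/2$. Let $\Psi_*$ maximize $\|\chi\Psi\|$ over unit vectors of the finite-dimensional space $\mathcal W$. Because $\hat H-E_0$ maps $\mathcal W$ into itself with norm at most $\Delta$,

$$
\|\chi(\hat H-E_0)\Psi_*\|\le\Delta\|\chi\Psi_*\|.
$$

Let $\langle\cdot\rangle_*$ denote the average in the normalized state proportional to $\chi\Psi_*$. Equations (S1) and (S3) give $\frac34\langle F\rangle_*\le CR+\Delta$. By Jensen's inequality,

$$
\|\chi\Psi_*\|^{-2}=\langle e^{-2RF}\rangle_*\ge e^{-CR^2}.
$$

If segment $j$ contains $N_j\ge n$ particles, then $F\ge n/4$. So every unit $\Psi\in\mathcal W$ satisfies $\|\mathbb 1_{N_j\ge n}\Psi\|\le e^{CR^2-Rn/4}$. Choosing $R=n/(8C)$, and enlarging the prefactor to cover $n<8C$, yields

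$$
\|\mathbb 1_{N_j\ge n}\Psi\|\le Ce^{-cn^2}. \tag{S4}
$$

## SIII. Analyticity in the gaps

Derivatives along cluster translations are a known tool for Coulomb wave functions [17]. Here Eq. (S1) makes the estimates independent of $N$.

Fix points $\alpha<\beta$ inside segment $j$. Let $d(\vec x)$ be the smallest distance from any particle to $\{\alpha,\beta\}$. This function is 1-Lipschitz for every $N$. Let $G_s$ be the set of configurations with $d>s$ and exactly $m$ particles in $(\alpha,\beta)$, and let $\mathcal D$ be the sum of $\partial_i$ over those $m$ particles. We claim that for $1\le m\le k$, $0<s\le1$, and unit $\Psi\in\mathcal W$,

$$
\|\mathcal D^k\Psi\|_{L^2(G_s)}+\|\nabla_j\mathcal D^k\Psi\|_{L^2(G_s)}\le\big(C\sqrt m\,k/s\big)^{k+1}. \tag{S5}
$$

On $G_0$, the vector field $\mathcal D$ is locally constant and tangent to all contact planes and walls. Thus $u=\mathcal D^l\Psi$ solves, in the weak sense,

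$$
(\hat H-E_0)u=\mathcal D^l(\hat H-E_0)\Psi-\sum_{r=1}^l\binom lr(\mathcal D^rW)\,\mathcal D^{l-r}\Psi. \tag{S6}
$$

Applying the estimate below first to difference quotients shows, order by order, that $u\in H^1(G_s)$ for every $s>0$. This justifies the differentiation.

Put $s_l=ls/(k+1)$ and $B=C_1\sqrt m\,k/s$, with $C_1\ge\max(1,2v)$. For some $l\le k$, suppose that

$$
\|\mathcal D^r\Psi\|_{L^2(G_{s_r})}\le B^r\quad\text{for all }r\le l\text{ and all unit }\Psi\in\mathcal W.
$$

This holds for $l=0$. By Eq. (2), $|\mathcal D^rW|\le mv^{r+1}r!$. The norm of the right side of Eq. (S6) on $G_{s_l}$ is therefore at most

$$
\Big[\Delta+mv\sum_{r\ge1}(kv/B)^r\Big]B^l\le(\Delta+mv)B^l.
$$

Let $\chi$ vanish outside $G_{s_l}$, equal 1 on $G_{s_{l+1}}$, and be linear in $d$ in between. Then $|\nabla\chi|\le2k/s$. Equation (S3), together with Eq. (S1) at $R=1$, gives

$$
\|\nabla_j(\chi u)\|^2\le C\big(1+\Delta+mv+k^2/s^2\big)B^{2l}\le C(k/s)^2B^{2l},
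$$

with $C$ independent of $C_1$. Since $|\mathcal Du|^2\le m|\nabla_ju|^2$, choosing $C_1^2\ge C$ closes the induction. The step $l=k$ also gives the gradient bound in Eq. (S5).

## SIV. Approximation in one segment

We now show that for each unit $\Psi\in\mathcal W$ there is a state $\Phi=\hat\Pi_j\Phi$ with

$$
\|\Phi-\Psi\|\le\delta_0,\qquad\|\nabla_j\Phi\|\le\|\nabla_j\Psi\|+\delta_0,\qquad\delta_0=Ce^{-c\nu^2}. \tag{S7}
$$

This implies Eq. (6). We may assume that $\nu$ is large, since otherwise $\Phi=0$ works after enlarging $C$.

Let $\Psi_n$ be the component with $n$ particles in segment $j$. We view it as a function on the simplex $t_i\ge0$, $\sum_it_i=1$, with values in the Hilbert space of the other segments. By Eq. (S1), $\sum_n\|\nabla\Psi_n\|^2=\|\nabla_j\Psi\|^2\le C$. We discard the components with $n>\nu$ using Eq. (S4) and keep $\Psi_0$ unchanged. It remains to treat $1\le n\le\min(\nu,N)$.

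### A. Opening the gaps

The smallest positive knot, $\tau=(1+1/p)^{-p^2}$, lies between $e^{-p}$ and $2^{-p}$. Set $a=p\tau$, $\sigma=1-(n+1)a$, and

$$
u(t_0,\dots,t_n)=\Psi_n(a+\sigma t_0,\dots,a+\sigma t_n).
$$

The map in the argument contracts the simplex by $\sigma$ about its center. A change of variables gives $\|\nabla u\|\le\sigma^{1-n/2}\|\nabla\Psi_n\|$. The simplex has diameter $\sqrt n$ in particle coordinates, so integrating along the contraction gives

$$
\|u-\Psi_n\|\le(1-\sigma)\sqrt n\,\sigma^{-n/2}\|\nabla\Psi_n\|.
$$

Replacing $\Psi_n$ by $u$ thus costs at most $Cn^2a\le Cp^22^{-p}$ in either inequality of Eq. (S7).

### B. Covering by boxes

We use a partition of unity [18]. The piecewise-linear hat functions on our knots sum to one. The support $I$ of each obeys

$$
e^{-Cp}\le|I|\le\min\{2/p,\ 3(a+\inf I)/p\}.
$$

Consider a product of hats $h=\prod_{i=0}^nh_i(t_i)$, with supports $I_i$, that is nonzero at some point of the simplex. At that point some gap $t_r$ is at least $1/(n+1)$. Use the other gaps as coordinates, and let $\mathcal B_h=\prod_{i\ne r}I_i$. Throughout this box,

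$$
t_r\ge\frac1{\nu+1}-\frac{2\nu}p\ge\frac1{4\nu}.
$$

So the box lies in the simplex and contains the support of $h$ there.

For $i\ne r$, put $s=\frac18\min\{a+\inf I_i,\,1/(4\nu)\}$. Then $s\ge e^{-Cp}$ and $|I_i|/s\le16/\nu$. After the contraction, gaps $i$ and $r$ both have length at least $4s$. Each therefore contains a point of the grid $j-1+s\mathbb Z$ farther than $s$ from its ends.

Taking these points as $\alpha$ and $\beta$, we divide the image of the box into at most $s^{-2}$ pieces, each inside a set $G_s$ with $m=|i-r|\le\nu$. On each piece, $\partial/\partial t_i$ acts as $\pm\sigma\mathcal D$. Equation (S5) with $k=p$, and $p!\ge(p/e)^p$, give

$$
\frac{|I_i|^p}{p!}\Big(\|\partial_{t_i}^pu\|_{L^2(\mathcal B_h)}+\|\nabla\partial_{t_i}^pu\|_{L^2(\mathcal B_h)}\Big)\le\Big(\frac C{\sqrt\nu}\Big)^p. \tag{S8}
$$

Here and below, factors $e^{Cp}$ are absorbed into the constant on the right.

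### C. Polynomial approximation

Let $\pi_i$ be the $L^2(I_i)$ projector onto polynomials of degree less than $p$, and let $\pi_h=\prod_{i\ne r}\pi_i$. Taylor's theorem and the Markov inequality $\|f'\|\le Cp^2\|f\|/|I_i|$ for such polynomials [10] give, for general $f$,

$$
\|(1-\pi_i)f\|\le\frac{|I_i|^p}{p!}\|f^{(p)}\|,\qquad\|\partial(1-\pi_i)f\|\le Cp^2\frac{|I_i|^{p-1}}{p!}\|f^{(p)}\|.
$$

The projectors commute and are contractions, so

$$
\|(1-\pi_h)u\|\le\sum_i\|(1-\pi_i)u\|,
$$

$$
\|\partial_{t_l}(1-\pi_h)u\|\le\|\partial_{t_l}(1-\pi_l)u\|+\sum_{i\ne l}\|(1-\pi_i)\partial_{t_l}u\|.
$$

By Eq. (S8), the $H^1(\mathcal B_h)$ norm of $u-\pi_hu$ is at most $(C/\sqrt\nu)^p$.

Define $\Phi_n=\sum_hh\,\pi_hu$. A hat times a polynomial of degree less than $p$ lies in $\mathcal S$, so $\Phi_n$ is a combination of the products (4). There are at most $(p^2+2)^{\nu+1}\le e^{Cp}$ products $h$, and $|\nabla h|\le e^{Cp}$. Therefore

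$$
\|u-\Phi_n\|_{H^1}=\Big\|\sum_hh\,(u-\pi_hu)\Big\|_{H^1}\le(C/\sqrt\nu)^p\le e^{-p}
$$

for large $\nu$. Summing over $n\le\nu$ proves Eq. (S7).

## SV. Spectrum of the chain

### A. Comparing nearby states

On a unit interval, $\sup|f|^2\le\|f\|^2+2\|f\|\|f'\|$. Apply this to one coordinate in each jump term and each contact term. With $Y[z]=Q[z]-\frac12\|\nabla z\|^2\ge0$, it gives

$$
Y[z]+J[z]\le CM^2\|z\|\big(\|z\|+\|\nabla z\|\big).
$$

Suppose that $\|u\|=1$, $Q[u]\le CM$, and

$$
\|\tilde u-u\|\le\delta^2,\qquad\|\nabla\tilde u\|\le\|\nabla u\|+\delta,\qquad\delta\le\tfrac12. \tag{S9}
$$

Then $Y[\tilde u-u]+J[\tilde u-u]\le CM^3\delta^2$. The triangle inequality for $Y^{1/2}$ now yields

$$
Q[\tilde u]/\|\tilde u\|^2\le Q[u]+CM^3\delta,\qquad J[\tilde u-u]\le CM^3\delta. \tag{S10}
$$

### B. Upper bound

Diagonalize the form $\|\nabla_j\cdot\|^2$ on $\mathcal V_\nu$. Let $\hat T_j$ project onto its eigenvectors with eigenvalue at most $1/\delta_0$. This projector conserves particle number. For $\Psi$ and $\Phi$ as in Eq. (S7), with $\delta_0\le1$,

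$$
\|(1-\hat T_j)\Psi\|\le\delta_0+\delta_0^{1/2}\|\nabla_j\Phi\|\le C\delta_0^{1/2},
$$

$$
\|\nabla_j\hat T_j\Psi\|\le\|\nabla_j\Phi\|+\delta_0^{-1/2}\|\Psi-\Phi\|\le\|\nabla_j\Psi\|+2\delta_0^{1/2}.
$$

Projectors on other segments cannot increase $\|\nabla_j\cdot\|$. Hence $u=\Psi$ and $\tilde u=\prod_j\hat T_j\Psi$ satisfy Eq. (S9) with $\delta=CM\delta_0^{1/4}$, which is below $1/2$ when $\nu^2\ge C\ln(2M)$. Also $J[\tilde u]=J[\tilde u-\Psi]$, because $\Psi$ has no jumps.

The map $\Psi\mapsto\tilde u$ is linear and injective from $\mathcal W$ into the Hilbert space of the chain. Restrict it to the span of the lowest $k+1$ eigenstates. The min-max principle and Eq. (S10) give $\tilde E_k\le E_k+CM^3\Lambda\delta$, which is the upper bound in Eq. (7).

### C. Lower bound

Let $\hat P$ project one particle onto the first $K$ modes $\sqrt{2/M}\sin(\pi lx/M)$, and let $\gamma_l(x)=\sqrt{2/M}\cos(\pi lx/M)$. Integration by parts gives the sine coefficients $f_l$ of a function with jumps:

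$$
\frac{\pi l}Mf_l=\langle\gamma_l,f'\rangle+\sum_{j=0}^M\gamma_l(j)\big[f(j^+)-f(j^-)\big].
$$

The last sum has modulus at most $2J[f]^{1/2}$. Thus

$$
\|(\hat Pf)'\|\le\|f'\|+2\sqrt{KJ[f]},\qquad\|(1-\hat P)f\|^2\le M^2\Big(\frac{\|f'\|^2}{K^2}+\frac{J[f]}K\Big).
$$

Summing squares over the particles gives the same two bounds for $\hat P^{\otimes N}$, with $f'$ replaced by the gradient.

We may assume $\tilde E_k\le E_k$. A unit vector $u$ in the span of the lowest $k+1$ chain eigenstates then has $Q[u]\le\tilde E_k\le CM$ and $J[u]\le CM/\Lambda$. Take $K=\lceil\sqrt\Lambda\,\rceil$. The function $\tilde u=\hat P^{\otimes N}u$ lies in $H_0^1$ and obeys the first two inequalities of Eq. (S9) with $\delta=CM\Lambda^{-1/4}$.

If $\delta\le1/2$, the min-max principle gives $E_k\le\tilde E_k+CM^3\delta$. Otherwise this inequality follows from $E_k\le CM$ and $\tilde E_k\ge0$. This completes the proof of Eq. (7).

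## SVI. Power-law limits for earlier bases

In this section the box has a fixed length $L$, and constants may depend on $g$, $L$, and $\omega$. The ground state is $\Psi=\exp(\frac g2\sum_{i<l}|x_i-x_l|)\,\Theta$, where $\Theta\ge0$ solves an elliptic equation with bounded coefficients. By Harnack's inequality, $\Psi$ is continuous and strictly positive inside the box.

### A. One-body orbitals

For $N=2$ and $V=0$, $\Psi(x,y)$ is a finite sum of plane waves on either side of $x=y$ [19]. Hence $\partial_x\Psi$ equals $\frac g2\,\mathrm{sgn}(x-y)\Psi$ plus a Lipschitz function.

Divide the middle third of the box into $2K$ cells of width $\eta$. Form the matrix of the kernel $\partial_x\Psi$ between normalized Legendre polynomials on these cells, of degree one in $x$ and degree two in $y$. Its diagonal entries have modulus at least $c\eta$ for small $\eta$, because

$$
\int_{-1}^1\!\int_{-1}^1\mathrm{sgn}(x-y)P_1(x)P_2(y)\,dx\,dy=-\tfrac4{15}.
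$$

The other entries are $O(\eta^3)$. For large $K$, all $2K$ singular values therefore exceed $c\eta$.

Let $u=b\Psi+u_\perp$ be a normalized state built from $K$ orbitals, with $u_\perp\perp\Psi$. The kernel $\partial_xu$ has rank at most $K$, so $\|\partial_xu_\perp\|^2\ge c|b|^2K\eta^2$. Since $E_1>E_0$,

$$
Q[u]-E_0\ge c\big(\|u_\perp\|^2+\|\nabla u_\perp\|^2\big)\ge c/K.
$$

Small $K$ follows by monotonicity.

### B. The three-body obstruction

Take $N=3$ and $V=\frac12\omega^2(x-L/2)^2$. Let $Z=(x_1+x_2+x_3-3L/2)/\sqrt3$. Choose polar coordinates in the orthogonal plane so that the ordered sector is $|\theta|\le\pi/6$. There,

$$
\mathcal L\Psi:=(\nabla_\perp^2-A-\omega^2r^2)\Psi=0,\qquad\partial_n\Psi=\kappa\Psi\ \text{ at }\ \theta=\pm\pi/6,
$$

where $A=-\partial_Z^2+\omega^2Z^2-2E_0$, $\kappa=g/\sqrt2$, and $\partial_n$ is the inward normal derivative.

Write the part of a Taylor series that is even in $\theta$ as $\sum_mr^mU_m(\theta)\,u_0(Z)$, with $U_0=1$. Each $U_m$ is a combination of $c_l=\cos l\theta$ with $l=m,m-2,\dots$, whose coefficients act on $u_0$. The equations become

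$$
U_m''+m^2U_m=AU_{m-2}+\omega^2U_{m-4},\qquad-U_m'(\pi/6)=\kappa U_{m-1}(\pi/6).
$$

The first fixes all coefficients except that of $c_m$. The second fixes this one as long as $\sin(m\pi/6)\ne0$. We find

$$
\begin{aligned}
U_1&=2\kappa c_1,\\
U_2&=\tfrac14A+\kappa^2c_2,\\
U_3&=\tfrac14\kappa Ac_1+\tfrac1{24}\kappa(A+4\kappa^2)c_3,\\
U_4&=\tfrac1{64}(A^2+4\omega^2)+\tfrac1{48}\kappa^2A(4c_2+c_4),\\
U_5&=\tfrac1{960}\kappa(A^2+8\omega^2)(10c_1+c_5)+\tfrac1{384}\kappa A(A+4\kappa^2)c_3,\\
U_6&=\tfrac1{384}\kappa^2(A^2+12\omega^2)c_2+\tfrac1{960}\kappa^2A^2c_4+(\text{terms in }c_0,c_6).
\end{aligned}
$$

At $m=6$ the terms in $c_0$ and $c_6$ drop out of the boundary condition, which fails by

$$
U_6'(\pi/6)+\kappa U_5(\pi/6)=\frac{\sqrt3}{160}\,\kappa^2\omega^2. \tag{S11}
$$

The harmonic function $r^6(\ln r\cos6\theta-\theta\sin6\theta)$ has $\partial_n=-\pi r^5$ on both faces, which gives the formal coefficient in Eq. (9).

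Now let $u$ be any polynomial, with residuals $\mathcal R=\mathcal Lu$ in the sector and $\mathcal R_\pm=(\partial_n-\kappa)u$ on its faces. Its Taylor coefficients obey the same recursion, with the residuals as sources. By Eq. (S11), the value of $u$ at the center $x_*=(L/2,L/2,L/2)$ is a fixed linear combination of finitely many derivatives of $\mathcal R$ and $\mathcal R_\pm$ at $x_*$.

### C. Polynomials on segments

Choose a closed segment containing $L/2$, and let $T$ be the tetrahedron of ordered triples in it. On $T$, the real part of a polynomial cDMRG state is a polynomial $u$ of degree at most $d_{\max}$. Put $\delta=\|u-\Psi\|_{L^2(T)}$ and assume $\delta\le1$. Let $\Xi$ denote any factor of the form $C(Md_{\max})^C$.

We use two standard consequences of Markov's inequality for polynomials of degree $O(d_{\max})$ on $T$ or on a face. Derivatives of fixed order are bounded pointwise by $\Xi$ times the $L^2$ norm. Weighting by fixed powers of the barycentric coordinates of that simplex lowers the norm by at most a factor $\Xi$.

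Let $\varphi$ be a polynomial that satisfies $\partial_n\varphi=\kappa\varphi$ on the two contact faces $T_\pm$ and vanishes to second order on the other two. Green's formula gives

$$
\int_T\varphi\,\mathcal R+\sum_\pm\int_{T_\pm}\varphi\,\mathcal R_\pm=\int_T(u-\Psi)\,\mathcal L\varphi.
$$

First take $\varphi=b^2\mathcal R$, where $b$ is the product of the four barycentric coordinates. This yields $\|\mathcal R\|\le\Xi\delta$.

Next, extend $\mathcal R_\pm$ to $T$ so that it is constant along an edge transverse to $T_\pm$. Let $z$ be the distance to the plane of $T_\pm$, and let $b_\pm$ be the product of the three barycentric coordinates that do not vanish identically there. Take

$$
\varphi=\varphi_0-z(\partial_n-\kappa)\varphi_0,\qquad\varphi_0=b_\pm^3\mathcal R_\pm.
$$

This function satisfies the boundary condition on $T_\pm$ and vanishes to second order on the other three faces. It yields $\|\mathcal R_\pm\|\le\Xi\delta$.

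By Sec. SVI B, $|u(x_*)|\le\Xi\delta$. On the other hand, $\Psi$ exceeds a constant $\psi_0>0$ near $x_*$, and $|\nabla u|\le\Xi$ on $T$. So either $|u(x_*)|\ge\psi_0/2$, or $|u-\Psi|\ge\psi_0/4$ on a part of $T$ of volume at least $1/\Xi$. In both cases $\delta\ge1/\Xi$, which is Eq. (10).

The $\Lambda\to\infty$ energy of Ref. [4] is that of a continuous polynomial state. It therefore exceeds $E_0$ by at least $(E_1-E_0)/\Xi^2$.

## SVII. Lower bound for arbitrary bases

Take $V=0$ and $M=N=2n$. We use Gaudin's solution [19]. In the ordered sector, the unnormalized ground state is $\sum_{\vec k}\mathcal A(\vec k)e^{i\vec k\cdot\vec x}$ with $|\mathcal A(\vec k)|=1$. The sum runs over all signed permutations of the numbers $0<k_1<\dots<k_N$ that solve

$$
Mk_j+\sum_{l\ne j}\Big[\arctan\frac{k_j-k_l}g+\arctan\frac{k_j+k_l}g\Big]=\pi j.
$$

Its norm is at most $2^NN!\,M^{N/2}\le e^{CN\ln N}$.

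Each bracket is positive, so $k_j\le\pi$. The function

$$
y(k)=Mk+\sum_{l=1}^N\Big[\arctan\frac{k-k_l}g+\arctan\frac{k+k_l}g\Big]-\arctan\frac{2k}g
$$

satisfies $y(\pm k_j)=\pm\pi j$ and $|y'|\le CN$. Hence the $2N$ momenta $\pm k_j$ are separated by at least $c/N$.

We construct functions dual to these plane waves on any interval $[x_0,x_0+1/N]$. With $s=1/(2N^2)$, the $2N$ points $e^{iks}$ are separated by at least $c/N^3$. Let $\sum_{l=0}^{2N-1}a_lz^l$ be the Lagrange polynomial that equals one at $e^{iks}$ and vanishes at the other points. Then $\sum_l|a_l|\le(CN^3)^{2N}$. Define

$$
\phi_k(x_0+ls+\xi)=s^{-1}a_l\,e^{-ik(x_0+\xi)},\qquad0\le\xi<s.
$$

Direct integration gives $\int\phi_k(x)e^{ik'x}dx=\delta_{kk'}$ for all $2N$ momenta $k'$, and $\|\phi_k\|\le e^{CN\ln N}$.

Choose $n$ consecutive intervals of this kind in the first segment and $n$ in the second. For each $n$-element subset $S$ of $\{k_1,\dots,k_N\}$, let $\alpha_S$ be the product of the dual functions for $S$, in increasing order, on the first group of intervals. Let $\beta_S$ be the corresponding product for the complement of $S$ on the second group. For any state $\Phi$, define

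$$
\Gamma_{SS'}(\Phi)=\int\alpha_S(x_1,\dots,x_n)\,\beta_{S'}(x_{n+1},\dots,x_N)\,\Phi(\vec x)\,d^Nx.
$$

This matrix satisfies $\|\Gamma(\Phi)\|\le e^{CN^2\ln N}\|\Phi\|$.

Each $k_j$ occurs exactly once in every plane wave of the ground state. For normalized $\Psi$, the matrix $\Gamma(\Psi)$ is therefore diagonal, with entries of modulus at least $e^{-CN\ln N}$. If $\Phi$ uses $q<\binom{2n}n$ states in the first segment, then $\Gamma(\Phi)$ has rank at most $q$ and is singular. Thus $\|\Gamma(\Psi-\Phi)\|\ge e^{-CN\ln N}$, and

$$
\|\Psi-\Phi\|\ge e^{-CN^2\ln N}.
$$

Since $\binom{2n}n\ge2^n$, the choice $n=\lceil\log_2q\rceil+1$ proves Eq. (11).
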